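\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prob}[definition]{Problem}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Lattice points in hyperbolic domains]{Lattice points in hyperbolic domains:\\ asymptotics and the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish an asymptotic formula for the number of solutions of a multiplicative Diophantine inequality in an arbitrary aligned box. It replaces an upper bound of Fregoli (2023), and its error term is smaller than the one known for cubes. For all systems of $m$ linear forms in $n$ variables with $m+n\geq 3$, and in a wide range of the parameters, we then determine the exact order of the largest possible number of solutions. As an application, we find the almost sure asymptotics of the sums of reciprocals of fractional parts studied by Beresnevich, Haynes, and Velani. The proofs use Fourier analysis, number fields of small regulator, and homogeneous dynamics.
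\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting Points under a Multiplicative Diophantine Condition}

Fix $(\alpha_1,\alpha_2)\in\mb R^2$, let $\|x\|$ be the distance between $x$ and $\mb Z$, and consider the inequalities
$$\|q\alpha_1\|\cdot\|q\alpha_2\|<\varepsilon,\qquad 0<q\leq T.$$
For small $\varepsilon$, a volume computation suggests that they have about $4\varepsilon T\log(1/\varepsilon)$ integer solutions. The accuracy of this guess is governed by the small values of $q\|q\alpha_1\|\|q\alpha_2\|$, the quantity in Littlewood's conjecture. In this paper we ask how many solutions there can be once a lower bound for that quantity is given.

The general setting is as follows. Let $\bs L\in\mb R^{m\times n}$ have rows $L_1,\dotsc,L_m$, and put $d:=m+n$. Let $\bs T\in[1,+\infty)^n$ and $T:=(T_1\dotsm T_n)^{1/n}$. Throughout, $\varepsilon$ and $R$ are positive numbers with $R^m/\varepsilon\geq e^m$. We define
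\begin{align*}
H&:=\{\bs x\in[-R,R]^m:|x_1\dotsm x_m|<\varepsilon\},\\
M(\bs L,\varepsilon,R,\bs T)&:=\{(\bs p,\bs q)\in\mb Z^m\times(\mb Z^n\setminus\{\bs 0\}):\bs{Lq}+\bs p\in H,\ |q_j|\leq T_j\mbox{ for all }j\}.
\end{align*}
Write $x^+:=\max\{|x|,1\}$ and $\Pi(\bs q):=q_1^+\dotsm q_n^+$.

\begin{definition}
For $0<\phi\leq 1/2$, the class $\mc B(\phi,T)$ consists of the matrices $\bs L\in\mb R^{m\times n}$ such that
$$\Pi(\bs q)\prod_{i=1}^m\|L_i\bs q\|\geq\phi\qquad\mbox{for all }\bs q\in\mb Z^n\setminus\{\bs 0\}\mbox{ with }\Pi(\bs q)\leq T^n.$$
\end{definition}

A matrix that is $\psi$-multiplicatively badly approximable in the sense of \cite[Definition 1.1]{Fre23} lies in $\mc B(\psi(T),T)$. Conversely, a member of $\mc B(\phi,T)$ with $\|L_i\bs q\|\neq0$ for all $i$ and all $\bs q\neq\bs 0$ has that property for a suitable function $\psi$ with $\psi(T)=\phi$. Our estimates involve the four quantities
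$$V:=\varepsilon T^n,\qquad W:=\frac{V}{\phi},\qquad \ell:=\log\frac{R^m}{\varepsilon},\qquad K:=1+\frac{\ell}{\log(1/\phi)}.$$
We have $\Vol H=2^m\varepsilon\sum_{k<m}\ell^k/k!\asymp\varepsilon\ell^{m-1}$ and $K\ll\ell$. Here and below, implied constants may depend on $m$ and $n$. If $W<1$ and $\bs L\in\mc B(\phi,T)$, the set $M(\bs L,\varepsilon,R,\bs T)$ is empty.

The main theorem of Fregoli's paper \cite[Theorem 1.2]{Fre23} is the upper bound
\begin{equation}\label{eq:Fre}
\#M(\bs L,\varepsilon,R,\bs T)\ll(1+R)^{d-1}\ell^{m-1}\left(V+W^{1-1/d}\right),
\end{equation}
which depends on $\bs T$ only through $T$. For cubes, that is, for $T_1=\dotsb=T_n$, there is an asymptotic formula with error term $(1+R)^{d-1}\ell^{m-1}W^{1-1/d}$. It is due to Widmer \cite{Wid17} for $(m,n)=(2,1)$ and to Fregoli \cite{Fre21} in general, and for $n>1$ it needs only a weaker Diophantine condition. These results leave open the following.

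\begin{prob}\label{prob}
Find an asymptotic formula for $\#M(\bs L,\varepsilon,R,\bs T)$ that is valid for all boxes, and determine the order of the maximum of this quantity over $\bs L\in\mc B(\phi,T)$.
\end{prob}

Our first theorem deals with the first half of Problem \ref{prob}. It also allows translated boxes and an inhomogeneous shift.

\begin{theorem}\label{thm:count}
Let $\bs L\in\mc B(\phi,T)$ and $W\geq1$. Let $\bs\gamma\in\mb R^m$ and $\mc Q=\mc Q_1\times\dotsb\times\mc Q_n$, where $\mc Q_j$ is a set of at most $3T_j$ consecutive integers. Put
$$E:=\big|\#\{(\bs p,\bs q)\in\mb Z^m\times\mc Q:\bs{Lq}+\bs p+\bs\gamma\in H\}-\Vol H\cdot\#\mc Q\big|.$$
Then
\begin{equation}\label{eq:E1}
E\ll(1+R)^{m-1}\left(K^{m-1}W^{1-1/d}+\ell^{m-1}W^{1-2/d}\right).
\end{equation}
If moreover $V\geq\phi^{1-d}$, then for every $\eta>0$
\begin{equation}\label{eq:E2}
E\ll_\eta(1+R)^{m-1}\left(K^{m-1}V\big(V\phi^{d-1}\big)^{-\frac{m+1}{2m}+\eta}+\ell^{m-1}V^{\frac{m-1}{m+1}+\eta}\right).
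\end{equation}
\end{theorem}

On applying this to the box $|q_j|\leq T_j$ and to the box $\{\bs 0\}$, we obtain
\begin{equation}\label{eq:asym}
\#M(\bs L,\varepsilon,R,\bs T)=\Vol H\cdot\Big(\prod_{j=1}^n(2\lfloor T_j\rfloor+1)-1\Big)+\mbox{error},
\end{equation}
with the error bounded as in \eqref{eq:E1} and \eqref{eq:E2}. This contains \eqref{eq:Fre}. For large $V$ the gain in the error term is a power of $V$. For example, almost every $\bs L$ lies in $\mc B((\log T)^{-d-1},T)$ for large $T$. If $R=1/2$ and $V$ exceeds a fixed positive power of $T$, the error is then $O(V^{(m-1)/(m+1)+\eta})$. For $m=2$ the exponent $(n+1)/(n+2)$ thus drops to $1/3+\eta$.

The second theorem shows that Theorem \ref{thm:count} gives the true order of the worst case, including the factor $K^{m-1}$.

\begin{theorem}\label{thm:sharp}
Let $d\geq3$ and $0<\kappa\leq1$. There are $A,c,T_0>0$, depending on $m,n,\kappa$, with the following property. Suppose that
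$$T\geq T_0,\qquad\min_jT_j\geq T^\kappa,\qquad T^{-c}\leq\phi\leq(\log T)^{-A},\qquad R\leq1,\qquad W\geq A.$$
If $W\geq(\log(1/\phi))^{d(m-1)}$, then
\begin{equation}\label{eq:sharp}
\max_{\bs L\in\mc B(\phi,T)}\#M(\bs L,\varepsilon,R,\bs T)\asymp_\kappa\ell^{m-1}V+K^{m-1}W^{1-1/d}.
\end{equation}
The lower bound in \eqref{eq:sharp} holds without this last condition.
\end{theorem}

Thus, if $\phi$ is a large negative power of $\log T$, the second term of \eqref{eq:Fre} can be reduced by a factor of at most $(\log\log T)^{m-1}$. It is natural to expect that \eqref{eq:sharp} holds for all $W\geq A$. This is false in general, so some condition like the last one in Theorem \ref{thm:sharp} is necessary.

\begin{prop}\label{prop:counter}
Let $(m,n)=(5,1)$ and $R=1/2$, and let $c>0$ be sufficiently small. There are arbitrarily large $T$ such that, for $\phi=T^{-c}$ and a suitable $\varepsilon$ with $W\asymp(\log(1/\phi))^{11/10}$, the left-hand side of \eqref{eq:sharp} is $\gg_c\log T$ and the right-hand side is $\ll_c(\log T)^{11/12}$.
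\end{prop}

We do not determine the best exponent in place of $d(m-1)$. Nor do we claim that \eqref{eq:E2}, or the dependence on large $R$, is optimal. An upper bound on $\phi$ is to be expected in Theorem \ref{thm:sharp}, since Littlewood's conjecture predicts that $\mc B(\phi,T)$ is empty when $\phi$ is fixed and $T$ is large.

\subsection{Asymptotics for Sums of Reciprocals}

The bound \eqref{eq:Fre} was designed for the study of the sums
$$S(\bs L,\bs T):=\sum_{\substack{0\leq q_j\leq T_j\\ \bs q\neq\bs 0}}\frac{1}{\Pi(\bs q)\|L_1\bs q\|\dotsm\|L_m\bs q\|}.$$
For $m=n=1$, Erd\H os \cite{Erd48} proved that $S\sim(\log T)^2$ almost surely, and Borda \cite{Bor24} found the order of the error. For $m=1$, Beresnevich, Haynes, and Velani \cite[Conjecture 1.1]{BHV20} conjectured the almost sure order of magnitude. Fregoli \cite[Theorem 1.4]{Fre23} proved their conjecture and its analogue for $n=1$. With Theorem \ref{thm:count}, both results become asymptotic formulae and extend to all $m$ and $n$.

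\begin{theorem}\label{thm:sums}
For almost every $\bs L\in\mb R^{m\times n}$ and all $\bs T\in[1,+\infty)^n$ with $T\geq16$,
$$S(\bs L,\bs T)=\frac{2^m}{m!}\sum_{0\leq q_j\leq T_j}\frac{(\log\Pi(\bs q))^m}{\Pi(\bs q)}+O_{\bs L}\Big((\log T)^{m-1}(\log\log T)^{n+2}\prod_{j=1}^n\log(2T_j)\Big).$$
\end{theorem}

The main term has order $(\log T)^m\prod_j\log(2T_j)$, so it dominates as $T\to\infty$, whatever the shape of the box. For $m=1$ and $\min_jT_j\to\infty$ it is asymptotic to $\log(T_1\dotsm T_n)\log T_1\dotsm\log T_n$. For $n=1$ it is asymptotic to $2^m(\log T)^{m+1}/(m+1)!$.

\subsection{Methods}

As in \cite{Wid17,Fre21,Fre23}, we cut $H$ into $O(\ell^{m-1})$ tiles and study the lattice
$$\Lambda_{\bs L}:=\{(\bs{Lq}+\bs p,\bs q):\bs p\in\mb Z^m,\ \bs q\in\mb Z^n\}.$$
However, we use the tiles only to bound a Fourier transform. The smoothing that leads to the exponent $(m-1)/(m+1)$ is the classical one of Landau and Hlawka \cite{Hla50}. For related uses of Fourier analysis and of the dual lattice, see L\^e and Vaaler \cite{LV15} and Skriganov \cite{Skr98}. Our main observation is that a nearly extremal set of frequencies lies on a line, and that two such lines cannot occur in nearby tiles.

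For Theorem \ref{thm:sharp} we need a lattice that is extremal in $\gg K^{m-1}$ tiles at once. We make it periodic under diagonal matrices, using number fields of the type introduced by Ankeny, Brauer, and Chowla \cite{ABC56}. Their regulators are small, so some ideal class contains no ideal of small norm; compare Einsiedler, Lindenstrauss, Michel, and Venkatesh \cite{ELMV09}. Two congruence conditions, one of them random, turn such a class into an extremal lattice. We then approximate this lattice by a diagonal translate of some $\Lambda_{\bs L}$, using theorems of Kleinbock and Margulis \cite{KM12} and of Bj\"orklund, Fregoli, and Gorodnik \cite{BFG25}. Perturbing a periodic lattice tends to create vectors with a small product of coordinates, as in the isolation theorem of Cassels and Swinnerton-Dyer \cite{CSD55}. We avoid this by choosing the size of the perturbation carefully.

We end with some notation. The symbol $|\cdot|$ denotes the maximum norm. For $\bs v\in\mb R^d$ put $\Nm\bs v:=|v_1\dotsm v_d|$, and for a lattice $\Lambda$ put $\nu(\Lambda):=\inf_{\bs v\in\Lambda\setminus\{\bs0\}}\Nm\bs v$. For a box $B=\prod_{i=1}^d[-b_i,b_i]$ put $\Nm B:=b_1\dotsm b_d$, and let $B^*$ be the box with half-sides $1/b_i$. Let $\Lambda$ be unimodular, let $\lambda_i$ be its successive minima with respect to $B$, and let $\lambda_i^*$ be those of the dual lattice $\Lambda^*$ with respect to $B^*$. We use the standard estimates
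\begin{equation}\label{eq:gon}
\lambda_1\dotsm\lambda_d\asymp\frac1{\Nm B},\qquad\lambda_i\lambda^*_{d+1-i}\asymp1,\qquad\#(\Lambda\cap B)\asymp\prod_{i=1}^d\max\{1,\lambda_i^{-1}\},
\end{equation}
which follow from the theorems of Minkowski and Mahler \cite[Chapter VIII]{Cas97}.

\section{A Smooth Tessellation}

In this section we approximate the indicator function of $H$ from both sides. Put
$$\vartheta:=\frac{m+1}{2m},\qquad P(\bs\xi):=\varepsilon\prod_{i=1}^m\max\{|\xi_i|,1/R\}\quad(\bs\xi\in\mb R^m).$$

\begin{prop}\label{prop:smooth}
For every $\Delta>0$ that is sufficiently small in terms of $m$, there are $F^\pm\in C_c^\infty(\mb R^m)$ such that
\begin{itemize}
\item[$i)$] $0\leq F^-\leq 1_H\leq F^+$ and $\int(F^+-F^-)\ll\Delta\varepsilon\ell^{m-1}$;
\item[$ii)$] $|\widehat{F^\pm}(\bs\xi)|\ll_\theta\varepsilon P(\bs\xi)^{-\theta}(1+\Delta^mP(\bs\xi))^{-1}$ for every $0<\theta<\vartheta$.
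\end{itemize}
\end{prop}

\begin{proof}
After rescaling we may assume that $R=1$. We treat the positive orthant and obtain the others by reflection. Let $2^{-k_0-1}<\varepsilon\leq2^{-k_0}$. For $\bs k\in\mb Z_{\geq0}^m$ write $|\bs k|_1:=\sum_ik_i$. The dyadic box $\prod_i(2^{-k_i-1},2^{-k_i}]$ misses $H$ if $|\bs k|_1\leq k_0-m$, and it lies in $H$ if $|\bs k|_1>k_0$. For the remaining $\bs k$, we call its intersection with $H$ the tile of index $\bs k$.

We group the boxes with $|\bs k|_1>k_0$ according to the least $j$ with $k_1+\dotsb+k_j>k_0$ and the values of $k_1,\dotsc,k_{j-1}$. The union of a group is a box, which we call the tile of index
$$(k_1,\dotsc,k_{j-1},\,k_0+1-k_1-\dotsb-k_{j-1},\,0,\dotsc,0).$$
This partitions $H\cap(0,1]^m$ into $O(\ell^{m-1})$ tiles with distinct indices $\bs k$, all satisfying $2^{-|\bs k|_1}\asymp\varepsilon$. In the coordinates $y_i=2^{k_i}x_i$, and up to its boundary, a tile is either a box $I=[1/2,1]^{j-1}\times[0,1]^{m-j+1}$ or a set $I\cap\{y_1\dotsm y_m<a\}$ with $I=[1/2,1]^m$ and $a\asymp1$.

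Move the faces of $I$ outwards by $\Delta$ and increase $a$ by a suitable multiple of $\Delta$. Convolve the indicator function of the new set with $\Delta^{-m}\varphi(\bs y/\Delta)$, where $\varphi$ is a fixed smooth probability density supported in $(-1,1)^m$. The result equals $1$ on the closure of the tile. Moving inwards instead gives a function with values in $[0,1]$ supported in the interior of the tile. Let $F^\pm$ be the sums of these functions over all tiles, written in the coordinates $\bs x$. Part $i)$ follows.

Each of the modified indicator functions has the form $1_{I'}f$, where $I'$ is a box. Here $f$ is either a fixed smooth cut-off, or the product of a fixed smooth cut-off supported in $(0,\infty)^m$ with the indicator function of $\{y_1\dotsm y_m<a'\}$, $a'\asymp1$. For $m\geq2$ the hypersurface $y_1\dotsm y_m=a'$ has non-vanishing Gaussian curvature. Smooth compactly supported measures on it therefore have Fourier transform $O(|\bs\tau|^{-(m-1)/2})$ \cite[Chapter VIII, \S3]{Ste93}. Repeated use of the divergence theorem gives $|\hat f(\bs\tau)|\ll(1+|\bs\tau|)^{-(m+1)/2}$, which is also clear for $m=1$. Moreover, $|\widehat{1_{I'}}(\bs\tau)|\ll\prod_i1/\tau_i^+$. Splitting the convolution $\widehat{1_{I'}}*\hat f$ according to the size of the argument of $\hat f$, we find
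\begin{equation}\label{eq:tile}
|\widehat{1_{I'}f}(\bs\tau)|\ll\sum_{X=1,2,4,\dotsc}X^{-\frac{m+1}2}(\log2X)^m\prod_{i=1}^m\min\{1,X/\tau_i^+\}.
\end{equation}

We use this at $\tau_i=2^{-k_i}\xi_i$. Put $\zeta_i:=2^{-k_i}\xi_i^+$. Then $\zeta_i\leq\tau_i^+$ and $\zeta_1\dotsm\zeta_m\asymp P(\bs\xi)$. In particular,
$$|\hat\varphi(\Delta\bs\tau)|\ll(1+\Delta|\bs\tau|)^{-m}\ll(1+\Delta^mP(\bs\xi))^{-1}.$$
Also,
$$\prod_{i=1}^m\min\{1,X/\zeta_i\}\asymp X^{m\theta}P(\bs\xi)^{-\theta}\prod_{i=1}^m\min\left\{(\zeta_i/X)^\theta,(\zeta_i/X)^{\theta-1}\right\}.$$
Since $0<\theta<1$, the sum of the last product over all $\bs k\in\mb Z^m$ is $O_\theta(1)$. Since $m\theta<(m+1)/2$, the sum over $X$ in \eqref{eq:tile} then converges. Each change of coordinates contributes a factor $2^{-|\bs k|_1}\asymp\varepsilon$, and part $ii)$ follows.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}

Let $L^1,\dotsc,L^n$ be the columns of $\bs L$. Poisson summation will reduce the theorem to the following count of frequencies, whose proof is given in Section \ref{sec:dual}. Given $b\geq1$ and $\bs h\in\mb Z^m$, let $k_i(\bs h)$ be the least integer $k\geq0$ with $|h_i|\leq b2^k$.

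\begin{prop}\label{prop:dual}
Let $\bs L\in\mc B(\phi,T)$, $b\geq1$, $k\in\mb Z_{\geq0}$, and $1/T_j\leq\delta_j\leq1$. Put $Z:=\phi\, b^m2^k\delta_1\dotsm\delta_n$. The number of $\bs h\in\mb Z^m\setminus\{\bs0\}$ with $|\bs k(\bs h)|_1\leq k$ and $\|\bs h\cdot L^j\|\leq\delta_j$ for all $j$ is
\begin{equation}\label{eq:dual}
\ll\frac1\phi\left((1+k)^{m-1}\big(Z+Z^{2/d}\big)+\Big(1+\frac k{\log(1/\phi)}\Big)^{m-1}Z^{1/d}\right).
\end{equation}
There are no such $\bs h$ unless $Z\gg\phi^d$.
\end{prop}

Let $\Delta$ be a small constant times $(1+V)^{-2/(m+1)}$, and take $F^\pm$ from Proposition \ref{prop:smooth}. We also smooth the box $\mc Q$. Put $r_j:=\lfloor\Delta T_j\rfloor$. Lengthen or shorten $\mc Q_j$ by $r_j$ at both ends, and convolve its indicator function with the uniform distribution on $[-r_j,r_j]\cap\mb Z$. This gives functions $0\leq a_j^-\leq1_{\mc Q_j}\leq a_j^+$ on $\mb Z$ with $\sum_q(a_j^+(q)-a_j^-(q))\ll\Delta T_j$ and
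$$\Big|\sum_qa_j^\pm(q)e^{2\pi iqx}\Big|\ll\frac{T_j}{Y(1+\Delta Y)},\qquad\mbox{where }Y=(T_j\|x\|)^+.$$
The number of points to be counted lies between the two sums
$$\sum_{\bs p,\bs q}F^\pm(\bs{Lq}+\bs p+\bs\gamma)\prod_ja_j^\pm(q_j)=\sum_{\bs h\in\mb Z^m}\widehat{F^\pm}(\bs h)e^{2\pi i\bs h\cdot\bs\gamma}\prod_j\sum_qa_j^\pm(q)e^{2\pi iq\bs h\cdot L^j}.$$
The term $\bs h=\bs0$ equals $\Vol H\cdot\#\mc Q+O(\Delta V\ell^{m-1})$. For powers of two $P>0$ and $1\leq Y_j\leq T_j$, let $\mc N(P,\bs Y)$ be the number of $\bs h\neq\bs0$ with
$$P/2<P(\bs h)\leq P,\qquad Y_j/2<(T_j\|\bs h\cdot L^j\|)^+\leq Y_j\quad(j=1,\dotsc,n).$$
Fix a small $\eta>0$. By Proposition \ref{prop:smooth},
\begin{equation}\label{eq:Esum}
E\ll_\eta\Delta V\ell^{m-1}+V\sum_{P,\bs Y}\frac{\min\{P^{-\eta},P^{-\vartheta+\eta}\}\,\mc N(P,\bs Y)}{(1+\Delta^mP)\prod_jY_j(1+\Delta Y_j)}.
\end{equation}

Put $R_*:=(1+R)^{m-1}$, $b:=\max\{1,1/R\}$, $\delta_j:=Y_j/T_j$, and $z:=PY_1\dotsm Y_n/W$. A vector $\bs h\neq\bs 0$ has at most $m-1$ vanishing coordinates. Hence every $\bs h$ counted by $\mc N(P,\bs Y)$ satisfies
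$$b^m2^{|\bs k(\bs h)|_1}\leq2^m\prod_i\max\{|h_i|,b\}\leq2^mR_*P/\varepsilon.$$
We may therefore apply Proposition \ref{prop:dual} with $Z\ll R_*z$ and $k\ll\ell+\log(2+P)$. This gives
\begin{equation}\label{eq:NPY}
\mc N(P,\bs Y)\ll\frac{R_*(\log(2+P))^{m-1}}\phi\left(\ell^{m-1}z+\ell^{m-1}z^{2/d}+K^{m-1}z^{1/d}\right).
\end{equation}
If $d=2$, the second term equals the first and we omit it. If $d\geq3$, then $2/d<\vartheta$.

The first term of \eqref{eq:NPY} contributes to \eqref{eq:Esum} at most a constant times
$$R_*\ell^{m-1}\Delta^{-m(1-\vartheta+\eta)}(\log(1/\Delta))^{d-1}\ll_\eta R_*\ell^{m-1}(1+V)^{\frac{m-1}{m+1}+4\eta}.$$
This also bounds $\Delta V\ell^{m-1}$. Next, consider a term $Jz^\theta$ in the bracket of \eqref{eq:NPY}, where $\eta<\theta<\vartheta-\eta$. The sums over $P$ and $\bs Y$ converge geometrically, even without the factors involving $\Delta$, so the contribution is $\ll R_*JW^{1-\theta}$. Thus
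$$E\ll_\eta R_*\left(K^{m-1}W^{1-1/d}+\ell^{m-1}W^{1-2/d}+\ell^{m-1}(1+V)^{\frac{m-1}{m+1}+4\eta}\right).$$
Since $(m-1)/(m+1)\leq1-2/d$, the last term is $\ll\ell^{m-1}(1+V^{1-1/d})$ for small $\eta$. This is absorbed by the other two, because $W\geq1$ and $\ell^{m-1}\phi^{1/2}\ll K^{m-1}$. We have proved \eqref{eq:E1}.

For \eqref{eq:E2} take $\theta=\vartheta-2\eta$. By the last assertion of Proposition \ref{prop:dual}, we may assume that $Z\gg\phi^d$, and then $Z^{r/d}\ll\phi^r(Z/\phi^d)^\theta$ whenever $r/d\leq\theta$. The last two terms of \eqref{eq:NPY} may thus be replaced by $K^{m-1}\phi^{1-d\theta}z^\theta$. This term contributes
$$\ll_\eta R_*K^{m-1}\phi^{1-d\theta}W^{1-\theta}=R_*K^{m-1}V(V\phi^{d-1})^{-\theta}.$$
As $\eta$ is arbitrarily small, \eqref{eq:E2} follows.\qed

\section{Proof of Proposition \ref{prop:dual}}\label{sec:dual}

\subsection{Frequencies in a Single Box}

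\begin{lem}\label{lem:box}
Let $\bs L\in\mc B(\phi,T)$, $X_i\geq1$, and $1/T_j\leq\delta_j\leq1$. Put $Z:=\phi\prod_iX_i\prod_j\delta_j$ and
$$D:=\{\bs h\in\mb Z^m:|h_i|\leq X_i,\ \|\bs h\cdot L^j\|\leq\delta_j\mbox{ for all }i,j\}.$$
If $D$ contains $r\geq1$ linearly independent vectors, then $\#D\ll(Z+Z^{r/d})/\phi$.
\end{lem}

\begin{proof}
We use induction on $n$, starting from the trivial case $n=0$. Suppose first that $\delta_j>Z^{1/d}$ for some $j$, so that $Z<1$. Deleting the $j$-th column preserves the hypotheses and can only enlarge $D$. It replaces $d$ by $d-1$ and $Z$ by $Z'=Z/\delta_j<Z^{1-1/d}$. As $r\leq m\leq d-1$, we get $\#D\ll Z'^{r/(d-1)}/\phi\leq Z^{r/d}/\phi$.

Otherwise $\lambda:=\min\{1,Z^{1/d}\}\geq\delta_j$ for all $j$. Let $B$ be the box with half-sides $1/X_i$ and $1/\delta_j$. Suppose that a non-zero point $(\bs x,\bs q)\in\Lambda_{\bs L}$ lies in the interior of $\lambda B$. Then $|\bs x|<1$, so $\bs q\neq\bs0$. Also $q_j^+\leq\lambda/\delta_j\leq T_j$, and $\Pi(\bs q)\prod_i|x_i|<\lambda^d\phi/Z\leq\phi$. This contradicts $\bs L\in\mc B(\phi,T)$. Hence $\lambda_1\geq\lambda$, and $\lambda_d^*\ll1/\lambda$ by \eqref{eq:gon}.

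Now $\Lambda_{\bs L}^*=\{(\bs h,\bs l-\bs L^t\bs h):\bs h\in\mb Z^m,\ \bs l\in\mb Z^n\}$, so $D$ is a projection of $\Lambda_{\bs L}^*\cap B^*$. The number $s$ of minima $\lambda_i^*\leq1$ is therefore at least $r$. By \eqref{eq:gon},
$$\#D\ll\frac1{\lambda_1^*\dotsm\lambda_s^*}\ll\frac Z\phi\lambda_{s+1}^*\dotsm\lambda_d^*\ll\frac Z\phi\lambda^{r-d}\leq\frac{Z+Z^{r/d}}\phi.\qedhere$$
\end{proof}

\subsection{Completion of the Proof}

By summing geometric series, it suffices to count the vectors with $|\bs k(\bs h)|_1=k$. Sort them into sets $S_{\bs k}$ according to the value of $\bs k(\bs h)$. There are at most $(1+k)^{m-1}$ sets. Lemma \ref{lem:box} with $X_i=b2^{k_i}$ gives $\#S_{\bs k}\ll(Z+Z^{1/d})/\phi$. This shows that all the sets are empty unless $Z\gg\phi^d$, and it proves \eqref{eq:dual} when $Z>1$.

Let $Z\leq1$. A set $S_{\bs k}$ that does not lie on a line through the origin has $O(Z^{2/d}/\phi)$ elements, by Lemma \ref{lem:box}. These sets are accounted for in \eqref{eq:dual}. So are the sets with at most $CZ^{1/d}\phi^{-3/4}$ elements, where $C$ is a large constant, because
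$$(1+k)^{m-1}\phi^{1/4}\ll\big(1+k/\log(1/\phi)\big)^{m-1}.$$
Call the remaining sets \emph{heavy}. Each lies on a line through the origin and has $O(Z^{1/d}/\phi)$ elements. Divide the indices $\bs k$ into $O((1+k/\log(1/\phi))^{m-1})$ cells, in each of which every $k_i$ varies by at most $\log_2(1/\phi)/(2m)$. It is enough to show that a cell contains at most one heavy set.

Suppose that $S_{\bs k}$ and $S_{\bs k'}$ are heavy sets in one cell. If they lie on the same line, then $\bs k\leq\bs k'$ or $\bs k'\leq\bs k$ coordinatewise, and so $\bs k=\bs k'$. If they lie on different lines, their sumset has $\#S_{\bs k}\cdot\#S_{\bs k'}$ elements. Both sets and their sumset lie in the set $D$ with parameters $2b\max\{2^{k_i},2^{k_i'}\}$ and $\min\{1,2\delta_j\}$. For these parameters, the quantity $Z$ of Lemma \ref{lem:box} is $O(Z\phi^{-1/2})$. The lemma with $r=2$ yields
$$C^2Z^{2/d}\phi^{-3/2}<\#S_{\bs k}\cdot\#S_{\bs k'}\ll Z^{2/d}\phi^{-3/2},$$
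which is false for large $C$.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section and the next, $T$ is large and $o(1)$ refers to $T\to\infty$. Let $\mc C$ be the cone of $\bs s\in[0,\infty)^d$ with $s_1+\dotsb+s_m=s_{m+1}+\dotsb+s_d$, and put
$$a(\bs s):=\textup{diag}(e^{s_1},\dotsc,e^{s_m},e^{-s_{m+1}},\dotsc,e^{-s_d}).$$
For an invertible diagonal matrix $u$, write $\Log u:=(\log|u_{11}|,\dotsc,\log|u_{dd}|)$.

\begin{definition}\label{def:robust}
Let $g$ be a random $d\times d$ matrix such that the entries of $g-I$ are independent and uniform in $[-\rho,\rho]$. A unimodular lattice $\Gamma\subset\mb R^d$ is $(\phi,\rho,T)$-\emph{robust} if, with probability at least $1/2$, we have $\Nm(g\bs v)\geq3\phi$ for all $\bs v\in\Gamma$ with $0<|\bs v|\leq T$.
\end{definition}

We need two propositions, both proved in Section \ref{sec:robust}. The first turns a robust lattice into a matrix, and the second supplies the lattice.

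\begin{prop}\label{prop:transfer}
For every $\kappa'>0$ there is $0<c_0\leq1$ such that the following holds for large $T$. Let $\phi,\rho\in[T^{-c_0},(\log T)^{-d}]$, let $\Gamma$ be $(\phi,\rho,T)$-robust, and let $\bs s^0\in\mc C$ satisfy $\min_is^0_i\geq\kappa'\log T$. Then there is a set of positive measure of $\bs L\in\mc B(\phi,T)$ for which $a(\bs s^0)\Lambda_{\bs L}=g\Gamma$ with some $g=I+O(\rho)$.
\end{prop}

\begin{prop}\label{prop:lattice}
Let $d\geq3$ and $0<c_0\leq1$. There are $A,c>0$ such that the following holds for large $T$ and $T^{-c}\leq\phi\leq(\log T)^{-A}$. There exist $\rho\in[T^{-c_0},T^{-c_0/2}]$, a $(\phi,\rho,T)$-robust lattice $\Gamma$, and diagonal matrices $u_2,\dotsc,u_m$ with $u_i\Gamma=\Gamma$, such that
\begin{itemize}
\item[$i)$] $\nu(\Gamma)\geq\phi$, and $\Gamma^*$ contains a non-zero vector of length $O(\phi^{1-1/d})$;
\item[$ii)$] for $u=u_2^{k_2}\dotsm u_m^{k_m}$ we have $|\Log u|\asymp|\bs k|\log(1/\phi)$, and the last $n$ coordinates of $\Log u$ are $O(\phi|\bs k|)$.
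\end{itemize}
\end{prop}

We now deduce the theorem, taking $A$ large and $c$ small. Assume first that $A\leq W\leq\phi^{-d-1}$. Define $\bs s^0$ by
\begin{equation}\label{eq:s0}
a(\bs s^0)=V^{1/d}\,\textup{diag}\big(\varepsilon^{-1/m},\dotsc,\varepsilon^{-1/m},T_1^{-1},\dotsc,T_n^{-1}\big).
\end{equation}
Since $V=T^{O(c)}$, we have $\bs s^0\in\mc C$ and $\min_is_i^0\geq\kappa'\log T$ with $\kappa'=\kappa/(2m)$. The two propositions give $\Gamma$, $\rho$, and $\bs L\in\mc B(\phi,T)$ with $a(\bs s^0)\Lambda_{\bs L}=g\Gamma$ and $g=I+O(\rho)$.

Let $r:=V^{1/d}/4$ and $B:=[-r,r]^d$. By \eqref{eq:gon} and part $i)$,
$$\#(\Gamma\cap B)\gg\frac1{\lambda_1\dotsm\lambda_{d-1}}\asymp\frac{r^d}{\lambda_1^*}\gg\frac{r^{d-1}}{\phi^{1-1/d}}\gg W^{1-1/d}.$$
As $W\geq A$, the same bound holds for the number of non-zero points $\bs v\in\Gamma\cap B$. Since $\Nm\bs v\geq\phi$, these points satisfy $r/W\leq|v_i|\leq r$ for all $i$.

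Consider the matrices $u$ in part $ii)$ whose exponents $k_i$ are multiples of a large constant, and for which
$$|\Log u|\leq\min\{\ell/m,\tfrac13\log(1/\rho)\}.$$
Since $\ell\ll\log T\ll_\kappa\log(1/\rho)$, there are $\gg_\kappa K^{m-1}$ of them. Distinct $u,u'$ satisfy $|\Log u-\Log u'|>\log W$. Hence the points $u\bs v\in\Gamma$ are all distinct. The last $n$ diagonal entries of $u$ have modulus $1+o(1)$, and so does the product of the first $m$. Furthermore,
$$|(gu\bs v)_i|\leq|u_{ii}|r+O(\rho^{2/3}r)\leq2|u_{ii}|r.$$
Therefore the non-zero point $(\bs x,\bs q):=a(\bs s^0)^{-1}gu\bs v$ of $\Lambda_{\bs L}$ satisfies
$$|x_i|\leq\tfrac12|u_{ii}|\varepsilon^{1/m}\leq R/2,\qquad|x_1\dotsm x_m|<\varepsilon,\qquad|q_j|\leq T_j.$$
As $|\bs x|<1$, we have $\bs q\neq\bs0$. We conclude that
\begin{equation}\label{eq:lower}
\#M(\bs L,\varepsilon,R,\bs T)\gg_\kappa K^{m-1}W^{1-1/d}.
\end{equation}

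If $W<(\log(1/\phi))^{d(m-1)}$, then $\ell^{m-1}V\ll K^{m-1}$, so \eqref{eq:lower} is the required lower bound. Otherwise, since $\ell\leq K\log(1/\phi)$, the error in \eqref{eq:asym} is $O(K^{m-1}W^{1-1/d})$ for every matrix in $\mc B(\phi,T)$. The main term is $\asymp\ell^{m-1}V$. This gives the upper bound in \eqref{eq:sharp}, and together with \eqref{eq:lower} it gives the lower bound.

Finally, let $W>\phi^{-d-1}$. Then the error in \eqref{eq:asym} is $O(K^{m-1}W^{1-1/d})$, and $K^{m-1}W^{1-1/d}\ll\phi^{1/d}\ell^{m-1}V$. So $\#M\asymp\ell^{m-1}V$ for every member of $\mc B(\phi,T)$. This class does not depend on $\varepsilon$ or $R$, and we have just seen that it is non-empty.\qed

\section{Robust Lattices}\label{sec:robust}

\subsection{Proof of Proposition \ref{prop:transfer}}

Let $\mc X$ be the space of unimodular lattices in $\mb R^d$, with its invariant probability measure $\mu$. The $C^k$-norms on $\mc X$ are defined by a fixed basis of the Lie algebra of $\textup{SL}_d(\mb R)$. Integrals in $\bs L$ are over $[0,1]^{m\times n}$. The first estimate below is due to Kleinbock and Margulis \cite{KM12}, and the second to Bj\"orklund, Fregoli, and Gorodnik. We take both from \cite[Theorems 1.1 and 1.4]{BFG25}.

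\begin{theorem}\label{thm:dyn}
There are $k\geq1$ and $\delta>0$ such that, for $f,f'\in C_c^\infty(\mc X)$ and $\bs s,\bs s'\in\mc C$,
\begin{equation}\label{eq:KM}
\int f(a(\bs s)\Lambda_{\bs L})\,d\bs L=\int f\,d\mu+O\big(e^{-\delta\min_is_i}\|f\|_{C^k}\big)
\end{equation}
and
\begin{multline}\label{eq:BFG}
\int f(a(\bs s)\Lambda_{\bs L})f'(a(\bs s')\Lambda_{\bs L})\,d\bs L\\
=\int f(a(\bs s)\Lambda_{\bs L})\,d\bs L\int f'(a(\bs s')\Lambda_{\bs L})\,d\bs L+O\big(e^{-\delta|\bs s-\bs s'|}\|f\|_{C^k}\|f'\|_{C^k}\big).
\end{multline}
\end{theorem}

Let $G_r$ be the ball of radius $r$ about $I$ in $\textup{SL}_d(\mb R)$, for a right-invariant Riemannian metric. Given $\mc A\subset\mc X$, convolve the indicator function of $G_r\mc A$ with a smooth bump of mass one supported in $G_r$. The result takes values in $[0,1]$, equals $1$ on $\mc A$, vanishes outside $G_{2r}\mc A$, and has $C^k$-norm $O(r^{-k})$. We call it the $r$-smoothing of $\mc A$.

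Put $c_1:=\min\{1,\delta\kappa'/(2k)\}$, and let $c_0$ be sufficiently small in terms of $c_1$. Put
$$r:=T^{-2c_0},\qquad r':=T^{-c_1},\qquad D:=d^2-1.$$
Consider the matrices $(\det g)^{-1/d}g$, where $g$ has the property in Definition \ref{def:robust}. They form a subset of $G_{O(\rho)}$ of Haar measure $\gg\rho^D$. By a covering argument there is one of them, $g_0$, such that the set $\mc G$ of those in $G_rg_0$ has measure $\gg r^D$. We have
\begin{equation}\label{eq:good}
\Nm(g\bs v)\geq2\phi\qquad(g\in\mc G,\ \bs v\in\Gamma,\ 0<|\bs v|\leq T).
\end{equation}
In particular, the non-zero vectors of $g_0\Gamma$ have length $\gg\phi^{1/d}$, and so this lattice has a basis of length $\ll\phi^{1/d-1}$. It follows that $g\mapsto gg_0\Gamma$ is injective on a ball of radius $\gg\phi$. As $r=o(\phi)$, we get $\mu(\mc G\Gamma)\gg r^D$.

Let $f_0$ be the $r'$-smoothing of $\mc G\Gamma$, and let $f_1$ be the $r$-smoothing of $G_{3r}g_0\Gamma$. Then $f_1=1$ wherever $f_0>0$. For both functions the error in \eqref{eq:KM} at $\bs s^0$ is $O(T^{-\delta\kappa'/2})=o(r^D)$. Hence
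\begin{equation}\label{eq:f0f1}
\int f_0(a(\bs s^0)\Lambda_{\bs L})\,d\bs L\gg r^D,\qquad\int f_1(a(\bs s^0)\Lambda_{\bs L})\,d\bs L\ll r^D.
\end{equation}

Suppose that $\bs L\notin\mc B(\phi,T)$. Then there is $(\bs x,\bs q)\in\Lambda_{\bs L}$ with
$$\bs q\neq\bs0,\qquad|\bs x|\leq1/2,\qquad\Pi(\bs q)\leq T^n,\qquad\Pi(\bs q)|x_1\dotsm x_m|<\phi.$$
Put $\lambda:=(2^m\phi)^{1/n}$ and $s_{m+j}:=\log(q_j^+/\lambda)$. By the last inequality we can choose $0\leq s_i\leq\log(1/|2x_i|)$ for $i\leq m$ so that $\bs s\in\mc C$. The vector $\bs s$ lies in the set
$$\{\bs s\in\mc C:\ s_{m+j}\geq\log(1/\lambda)\mbox{ for all }j,\ |\bs s|\leq(n+1)\log T\}.$$
Fix a $1/10$-net $\Sigma$ in this set, with $O((\log T)^{d-1})$ elements. Then
\begin{equation}\label{eq:B0}
a(\bs s)(\bs x,\bs q)\in B_0:=[-3/5,3/5]^m\times[-2\lambda,2\lambda]^n\quad\mbox{for some }\bs s\in\Sigma.
\end{equation}

Let $f_2$ be the smoothing, at a small multiple of $\lambda$, of the set of lattices with a non-zero point in $B_0$. It vanishes on lattices with no non-zero point in $\frac32B_0$, and $1-f_2$ has compact support by Mahler's criterion. Let $\bs s\in\Sigma$. A non-zero point of $a(\bs s)\Lambda_{\bs L}$ in $\frac32B_0$ comes from a vector $\bs q\neq\bs0$. There are $O(\lambda^n\prod_je^{s_{m+j}})$ possible $\bs q$, and each occurs for a set of $\bs L$ of measure $O(\prod_{i\leq m}e^{-s_i})$. Hence $\int f_2(a(\bs s)\Lambda_{\bs L})\,d\bs L\ll\phi$.

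Call $\bs s\in\Sigma$ \emph{far} if $|\bs s-\bs s^0|\geq(c_1/2d)\log T$. Applying \eqref{eq:BFG} to $f_1$ and $1-f_2$, we obtain
\begin{multline*}
\sum_{\bs s\textup{ far}}\int f_1(a(\bs s^0)\Lambda_{\bs L})f_2(a(\bs s)\Lambda_{\bs L})\,d\bs L\\
\ll(\log T)^{d-1}\big(r^D\phi+T^{-\delta c_1/2d}(r\phi)^{-k}\big)=o(r^D).
\end{multline*}
By \eqref{eq:f0f1}, there is therefore a set of positive measure of $\bs L$ with $f_0(a(\bs s^0)\Lambda_{\bs L})>0$ and $f_2(a(\bs s)\Lambda_{\bs L})<1$ for all far $\bs s$. For such $\bs L$ we have $a(\bs s^0)\Lambda_{\bs L}=g'g\Gamma$ with $g'\in G_{2r'}$ and $g\in\mc G$, and $g'g=I+O(\rho)$.

It remains to check that these matrices lie in $\mc B(\phi,T)$. If one does not, the vector $\bs s$ in \eqref{eq:B0} is not far. So $\bs w:=a(\bs s^0)(\bs x,\bs q)$ satisfies $0<|\bs w|\leq T^{c_1/2d}$ and $\Nm\bs w<\phi$. Write $\bs w=g'g\bs v$ with $\bs v\in\Gamma$. Then $0<|\bs v|\leq T$ and
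$$\Nm(g\bs v)\leq\Nm\bs w+O(r'|\bs w|^d)<\phi+O(T^{-c_1/2})<2\phi,$$
contrary to \eqref{eq:good}.\qed

\subsection{A Criterion for Robustness}

Call $\bs v\in\mb R^d\setminus\{\bs0\}$ \emph{flat} if $\min_i|v_i|<2d\rho|\bs v|$. Let $B_{\bs v}$ be the box whose $i$-th half-side $b_i$ is the least power of two with $b_i\geq\max\{|v_i|,\rho|\bs v|\}$. If $\bs v$ is flat, then $\max_ib_i/\min_ib_i\asymp1/\rho$.

\begin{lem}\label{lem:robust}
Let $0<\rho<1$, and let $\Gamma$ be unimodular with $\nu(\Gamma)\geq3\cdot2^d\phi$. If
\begin{equation}\label{eq:flatsum}
\sum_{\substack{\bs v\in\Gamma\textup{ flat}\\|\bs v|\leq T}}\frac\phi{\Nm B_{\bs v}}\Big(\log\frac{\Nm B_{\bs v}}\phi\Big)^{d-1}
\end{equation}
is sufficiently small in terms of $d$, then $\Gamma$ is $(\phi,\rho,T)$-robust.
\end{lem}

\begin{proof}
If $|v_i|\geq2d\rho|\bs v|$, then $|(g\bs v)_i|\geq|v_i|/2\geq b_i/4$. So $\Nm(g\bs v)\geq3\phi$ for all non-zero $\bs v\in\Gamma$ that are not flat. If $|v_i|<2d\rho|\bs v|$, the random variable $(g\bs v)_i$ has density at most $1/(2\rho|\bs v|)\ll1/b_i$. In both cases the probability that $|(g\bs v)_i|\leq xb_i$ is $O(x)$, for all $x>0$. The coordinates of $g\bs v$ are independent. Hence the probability that $\Nm(g\bs v)<3\phi$ is at most a constant times the term of \eqref{eq:flatsum} belonging to $\bs v$. Summing over $\bs v$ proves the lemma.
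\end{proof}

\subsection{Proof of Proposition \ref{prop:lattice}}

Let $N$ be a power of two with $N^{-1+3/(4d-4)}\asymp\phi$, and put $t:=N^2$. Then $\phi^{-1}\ll N\ll\phi^{-8/5}$. Taking $c$ small, we may assume that $\log T\leq t\leq T^{c_0/2}$. Let $\mf a:=\{\bs z\in\mb R^d:\sum_iz_i=0\}$.

\medskip
\noindent\emph{Step 1: the field and its units.} The polynomial $\prod_{i=1}^d(x-t^i)-1$ is irreducible, by a classical argument of Schur. Indeed, if it were a product of two monic integer polynomials of smaller degree, their sum would vanish at the $d$ points $t^i$. By sign changes, it has a root $\beta_j\in(t^j-1,t^j+1)$ for each $j$. So a root $\beta$ generates a totally real field $\mb F$ of degree $d$, with discriminant $D_{\mb F}\leq t^{O(1)}$. The numbers $\beta-t^i$ have product $1$ and are therefore units. We have
$$\log|\beta_j-t^i|=J_{ij}\log t+O(1/t),$$
where $J_{ij}:=\max\{i,j\}$ for $i\neq j$ and $J_{jj}:=-\sum_{i\neq j}J_{ij}$. The matrix $J$ is symmetric, and $-\sum_{i,j}J_{ij}z_iz_j=\sum_{i<j}J_{ij}(z_i-z_j)^2$. Hence $J$ is invertible on $\mf a$, and the differences of rows $J_i-J_1$, for $2\leq i\leq d$, form a basis of $\mf a$. Put
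$$u_i:=\frac{\beta-t^i}{\beta-t}=1+\frac{t-t^i}{\beta-t}\in1+t\mc O_{\mb F}\qquad(2\leq i\leq d).$$
We view these units as diagonal matrices, through the $d$ embeddings of $\mb F$, and let $\mc U$ be the group that they generate. Then
\begin{equation}\label{eq:logu}
\Log u_i=(J_i-J_1)\log t+O(1/t).
\end{equation}
So $\Log\mc U$ is a lattice in $\mf a$ with a fundamental parallelepiped $\mc F$ of diameter $O(\log N)$. As $J_{ij}=J_{1j}$ for $i\leq m<j$, the estimates in part $ii)$ follow from \eqref{eq:logu}.

The regulator of $\mb F$ is $O((\log N)^{d-1})$. By the Brauer--Siegel theorem for fields of fixed degree \cite{Bra47}, the product of class number and regulator is $\gg_\eta D_{\mb F}^{1/2-\eta}$ for every $\eta>0$. So the class number is at least $D_{\mb F}^{1/2}N^{-o(1)}$. There are $O(y(\log2y)^{d-1})$ integral ideals of norm at most $y$, for $y\geq1$. Hence, in some ideal class, all integral ideals have norm at least $D_{\mb F}^{1/2}N^{-o(1)}$. Take an ideal $\mf b$ in the inverse class, embed it in $\mb R^d$, and rescale it to a unimodular lattice $\Lambda_0$. For $0\neq x\in\mf b$, the ideal $x\mf b^{-1}$ is integral and lies in the chosen class. Therefore
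$$\nu(\Lambda_0)\geq N^{-o(1)},\qquad\mbox{and also}\qquad(u-I)\Lambda_0\subset N^2\Lambda_0\quad(u\in\mc U).$$

\medskip
\noindent\emph{Step 2: a congruence sublattice.} By Minkowski's theorem there is a primitive $\bs\xi\in\Lambda_0^*$ with $|\bs\xi|\leq1$. The lattice
$$\Lambda_1:=N^{-1/d}\{\bs v\in\Lambda_0:\bs v\cdot\bs\xi\equiv0\bmod N\}$$
is unimodular. It satisfies $\nu(\Lambda_1)\geq N^{-1-o(1)}$ and $(u-I)\Lambda_1\subset N\Lambda_1$ for $u\in\mc U$. For any box $B$ we have $\lambda_1\geq(\nu(\Lambda_1)/\Nm B)^{1/d}$. When $\Nm B=1$, it follows from \eqref{eq:gon} that
\begin{equation}\label{eq:dualmin}
\lambda_1^*\gg\nu(\Lambda_1)^{1-1/d},\qquad(\lambda_2^*)^2\geq\lambda_1^*\lambda_2^*\gg\nu(\Lambda_1)^{1-2/d}.
\end{equation}
Define $\psi$ by $\nu(\Lambda_1^*)=\psi^{d-1}$. The first inequality holds for all such boxes, so $\psi\gg\nu(\Lambda_1)$. Also $N^{1/d-1}\bs\xi\in\Lambda_1^*$. Hence
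$$N^{-1-o(1)}\leq\psi\leq N^{-1}.$$
Applying a diagonal matrix of determinant one to $\Lambda_1$ preserves all these properties. We may thus assume that $\Lambda_1^*$ contains a vector $\bs w_0\neq\bs0$ with $|\bs w_0|\ll\psi^{1-1/d}$.

The \emph{shape} $\sigma(B)$ of a box is the orthogonal projection of $(\log b_i)_i$ to $\mf a$. For $\bs w\in\Lambda_1^*\setminus\{\bs0\}$, let $\sigma(\bs w)$ be the projection of $(-\log|w_i|)_i$. Then
\begin{equation}\label{eq:shape}
e^{|\sigma(B)-\sigma(\bs w)|/d}\leq\frac{\max_ib_i|w_i|}{(\Nm B\cdot\Nm\bs w)^{1/d}}\leq e^{|\sigma(B)-\sigma(\bs w)|}.
\end{equation}
Call a primitive $\bs w\in\Lambda_1^*$ \emph{deep} if $(\Nm\bs w)^{1/d}\leq N^{1/8}\psi^{1-1/d}$, and let $\mc S$ be the set of shapes of deep vectors. It is non-empty and invariant under $\Log\mc U$. It is also $\frac18\log N$-separated. For otherwise, by \eqref{eq:shape}, some box with $\Nm B=1$ would have $\lambda_2^*\leq N^{1/4}\psi^{1-1/d}\leq N^{-3/4+1/d}$, whereas \eqref{eq:dualmin} gives $\lambda_2^*\geq N^{-1/2+1/d-o(1)}$. In particular, $\mc S$ consists of $O(1)$ orbits of $\Log\mc U$.

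We claim that every box $B$, with $\Nm B=z\psi$ say, satisfies
\begin{equation}\label{eq:L1count}
\#(\Lambda_1\cap B\setminus\{\bs0\})\ll z\psi+N^{o(1)}z^{1-2/d}+z^{1-1/d}\big(N^{-1/8}+e^{-\dist(\sigma(B),\mc S)/d}\big).
\end{equation}
If the left-hand side is non-zero, then $\Nm B\geq\nu(\Lambda_1)$ and the count is $\ll(\lambda_1\dotsm\lambda_s)^{-1}$ for some $s\geq1$. The case $s=d$ gives the first term. For $s\leq d-2$ we get at most $(\Nm B/\nu(\Lambda_1))^{1-2/d}$, which gives the second. For $s=d-1$ we get $O(\Nm B/\lambda_1^*)$. Applying \eqref{eq:shape} to a vector $\bs w$ that realises $\lambda_1^*$, we obtain the third term, whether $\bs w$ is deep or not.

\medskip
\noindent\emph{Step 3: a random sublattice.} Let $C$ be a large constant, to be fixed below. Choose a power of two $p$ such that $\phi_1:=p^{1/(d-1)}\psi$ lies in $[C\phi,2C\phi]$. Then $p=N^{3/4+o(1)}$, so $p$ divides $N$. Let $\chi:\Lambda_1\to\mb Z/p\mb Z$ be a uniformly random surjective homomorphism, and put
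$$\Gamma:=p^{-1/d}\ker\chi.$$
This lattice is unimodular. It is $\mc U$-invariant because $(u-I)\Lambda_1\subset p\Lambda_1$. Its dual contains $p^{1/d}\bs w_0$, which has length $O(\phi_1^{1-1/d})$.

At least half of all homomorphisms are surjective. So, for $2^j\leq p$, a point of $2^j\Lambda_1\setminus2^{j+1}\Lambda_1$ lies in $\ker\chi$ with probability at most $2^{j+1}/p$. Thus
$$\mb E\,\#(\Gamma\cap B\setminus\{\bs0\})\leq\sum_{1\leq2^j\leq p}\frac{2^{j+1}}p\#\big(\Lambda_1\cap2^{-j}p^{1/d}B\setminus\{\bs0\}\big).$$
Write $\Nm B=y\phi_1$ and apply \eqref{eq:L1count} with $z=2^{-jd}p^{d/(d-1)}y$. After multiplication by $2^j/p$, the quantities $z\psi$, $z^{1-2/d}$, and $z^{1-1/d}$ become
$$2^{-j(d-1)}\phi_1y,\qquad2^{-j(d-3)}p^{-1/(d-1)}y^{1-2/d},\qquad2^{-j(d-2)}y^{1-1/d}.$$
Since $d\geq3$, we conclude that
\begin{equation}\label{eq:expect}
\mb E\,\#(\Gamma\cap B\setminus\{\bs0\})\ll N^{-1/(4d)}(1+y)+y^{1-1/d}e^{-\dist(\sigma(B),\mc S)/d}.
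\end{equation}
For large $T$, the implied constant does not depend on $C$.

Take a maximal $1$-separated subset of $\mc F$, and consider the $O((\log N)^{d-1})$ boxes with these shapes and with $\Nm B=3(2e)^d\phi$. Every non-zero $\bs v\in\Gamma$ with $\Nm\bs v<3\cdot2^d\phi$ can be moved into one of them by an element of $\mc U$. Only $O(1)$ points of $\mc S$ can be nearest to a point of $\mc F$, so the sum of $e^{-\dist(\sigma(B),\mc S)/d}$ over these boxes is $O(1)$. By \eqref{eq:expect}, the inequality
\begin{equation}\label{eq:nuGamma}
\nu(\Gamma)\geq3\cdot2^d\phi
\end{equation}
fails with probability at most $o(1)+O(C^{-1+1/d})$. We fix $C$ so that this is less than $1/2$. Note that part $i)$ holds whenever \eqref{eq:nuGamma} does.

\medskip
\noindent\emph{Step 4: the choice of $\rho$.} For $\sigma\in\mf a$ put $\osc\sigma:=\max_i\sigma_i-\min_i\sigma_i$. A point $\sigma\in\mc S$ with $|\sigma|\leq2\log T$ has the form $\sigma'+\sum_ik_i\Log u_i$, where $\sigma'$ is one of the $O(1)$ points of $\mc S\cap\mc F$ and $|\bs k|\ll\log T\leq t$. The matrix $J$ has integer entries. So, by \eqref{eq:logu}, the number $\osc\sigma$ lies within $O(1)$ of one of $O(1)$ classes modulo $\log t$. We can therefore choose $\rho$ with
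$$\tfrac12c_0\log T\leq\log(1/\rho)\leq\tfrac12c_0\log T+\log t$$
such that $|\osc\sigma-\log(1/\rho)|\gg\log N$ for all these $\sigma$. This choice does not depend on $\chi$, and $\rho\in[T^{-c_0},T^{-c_0/2}]$.

If $\bs v$ is flat, then $\osc\sigma(B_{\bs v})=\log(1/\rho)+O(1)$, and hence $\dist(\sigma(B_{\bs v}),\mc S)\gg\log N$. For such a box the right-hand side of \eqref{eq:expect} is $O(N^{-\tau}(1+y))$, where $\tau>0$ depends only on $d$. When \eqref{eq:nuGamma} holds, the boxes in \eqref{eq:flatsum} have $\Nm B\geq3\cdot2^d\phi$, and their half-sides are powers of two not exceeding $2T$. There are $O((\log T)^d)$ such boxes. So the expectation of \eqref{eq:flatsum}, restricted to the event \eqref{eq:nuGamma}, is $O(N^{-\tau}(\log T)^{2d-1})$. This is $o(1)$ if $A$ is large. By Markov's inequality and Lemma \ref{lem:robust}, some choice of $\chi$ gives a robust lattice satisfying \eqref{eq:nuGamma}.\qed

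\subsection{Proof of Proposition \ref{prop:counter}}

Let $\mc O$ be the ring of integers of a fixed totally real cubic field, and write $x_1,x_2,x_3$ for the conjugates of $x\in\mc O$. For a large prime $N$, let $\Gamma'\subset\mb R^6$ be the lattice of the vectors
$$\big(x_i+\sqrt Nx_i',\ x_i-\sqrt Nx_i'\big)_{i=1,2,3}\qquad(x,x'\in\mc O).$$
It is an order in a sextic field, so $\nu(\Gamma')=1$. Its covolume $\Omega$ is $\asymp N^{3/2}$. Put
$$\Gamma:=\Omega^{-1/6}\Gamma',\quad\delta:=(\log N)^{-11/10},\quad\phi:=\delta/\Omega,\quad\rho:=N^{-1/10},\quad T:=\phi^{-1/c}.$$
We check that $\Gamma$ is $(\phi,\rho,T)$-robust. By Lemma \ref{lem:robust} and rescaling, it suffices to show that \eqref{eq:flatsum} is $o(1)$ with $\Gamma',\delta,T^2$ in place of $\Gamma,\phi,T$.

If $x'=0$, the box $B_{\bs v}$ has half-sides $b_1,b_1,b_2,b_2,b_3,b_3$, where $b_1b_2b_3=2^j\geq1$. Since $\max b_i/\min b_i\asymp1/\rho$, there are $O(\log N)$ such boxes for each $j$. Each contains $O(2^j)$ points with $x'=0$. These points contribute
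$$\ll\log N\sum_{j\geq0}\delta2^{-j}\big(j+\log(1/\delta)\big)^5=o(1).$$
If $x'\neq0$, then $|\bs v|\geq\sqrt N$, so $\Nm B_{\bs v}\geq\rho^5N^3=N^{5/2}$. By \eqref{eq:gon}, such a box $B$ contains $\ll(\Nm B)^{5/6}+\Nm B/\Omega\ll N^{-5/12}\Nm B$ points of $\Gamma'$. These points contribute $O(N^{-5/12}(\log T)^{11})=o(1)$.

Choose $\varepsilon$ so that $V=C/\Omega$, with a large constant $C$. Then $W=C/\delta\asymp(\log(1/\phi))^{11/10}$. For small $c$, Proposition \ref{prop:transfer} applies with $\bs s^0$ as in \eqref{eq:s0}. It gives $\bs L\in\mc B(\phi,T)$ with $a(\bs s^0)\Lambda_{\bs L}=g\Gamma$ and $g=I+O(\rho)$. By Dirichlet's unit theorem, $\mc O$ has $\gg\log N$ units $x$ with $|x_3|\asymp1$ and $N^{-1/30}\leq|x_1|\leq N^{1/30}$. For each of them, $\bs v=\Omega^{-1/6}(x_1,x_1,x_2,x_2,x_3,x_3)$ satisfies $|(g\bs v)_i|\leq2|v_i|$ for all $i$. The first five coordinates of $a(\bs s^0)^{-1}g\bs v$ are therefore $o(1)$, their product is $O(C^{-5/6}\varepsilon)$, and the last coordinate is $O(C^{-1/6}T)$. Hence
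$$\#M(\bs L,\varepsilon,1/2,T)\gg\log N\gg_c\log T.$$
On the other hand, $\ell^4V=o(1)$ and $K^4W^{5/6}\ll_c(\log T)^{11/12}$.\qed

\section{Proof of Theorem \ref{thm:sums}}

We may take $\bs L$ uniformly at random in $[0,1]^{m\times n}$, assume that $L_i\bs q$ is irrational for all $i$ and $\bs q\neq\bs 0$, and suppose that $T$ is large. Put
$$\Psi(\bs q):=\Pi(\bs q)\prod_i\|L_i\bs q\|,\qquad\phi:=(\log T)^{-d-1},\qquad\Theta:=(\log T)^{m-1}\prod_j\log(2T_j).$$
For $\bs q\neq\bs0$ the point $\bs{Lq}$ is uniformly distributed modulo $\mb Z^m$, so
\begin{equation}\label{eq:prob}
\mb P(\Psi(\bs q)<y)\ll\frac y{\Pi(\bs q)}\Big(\log\Big(2+\frac{\Pi(\bs q)}y\Big)\Big)^{m-1}.
\end{equation}
For $y=(\log2\Pi(\bs q))^{-d}$ this is summable over $\bs q$. By the Borel--Cantelli lemma, almost every $\bs L$ lies in $\mc B(\phi,T)$ for all large $T$.

Split the range of summation into $O(\prod_j\log(2T_j))$ boxes $\mc Q\neq\{\bs0\}$ whose sides are $\{0\}$ or $[2^k,2^{k+1})\cap[0,T_j]\cap\mb Z$. Let $Q$ be the least value of $\Pi$ on $\mc Q$, so that $Q\leq\Pi(\bs q)\leq2^nQ$ there. The contribution of $\mc Q$ to $S(\bs L,\bs T)$ is
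$$\int_0^\infty N_{\mc Q}(\varepsilon)\frac{d\varepsilon}{\varepsilon^2},\qquad\mbox{where}\quad N_{\mc Q}(\varepsilon):=\sum_{\substack{\bs q\in\mc Q\\\prod_i\|L_i\bs q\|<\varepsilon}}\frac1{\Pi(\bs q)}.$$
Put $\varepsilon_0:=\phi^{-d}/Q$ and $\varepsilon_1:=(2e)^{-m}$. The range $\varepsilon>\varepsilon_1$ contributes $O(1)$ for each box.

\subsection{The Small Values}

For $\bs L\in\mc B(\phi,T)$, the ranges $\varepsilon<\varepsilon_0$ contribute in total at most
$$S_0(\bs T):=\sum_{\substack{0\leq q_j\leq T_j\\\phi\leq\Psi(\bs q)<2^n\phi^{-d}}}\frac1{\Psi(\bs q)}.$$
By \eqref{eq:prob} and a dyadic decomposition, $\mb E\,S_0(\bs T)\ll\Theta\log\log T$. Consider the vectors $\bs T$ with $T_j=2^{2^{k_j}}$, where $\bs k\in\mb Z_{\geq0}^n$. The series $\sum_{\bs k}(1+|\bs k|)^{-n-1}$ converges. So Markov's inequality and the Borel--Cantelli lemma give, almost surely,
$$S_0(\bs T)\ll_{\bs L}\Theta(\log\log T)^{n+2}$$
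for these $\bs T$. As $S_0$ is non-decreasing in each $T_j$, the bound extends to all $\bs T$.

\subsection{The Main Term}

If $\varepsilon_0\geq\varepsilon_1$, nothing remains of the integral. In this case $\log\Pi(\bs q)\ll\log\log T$ on $\mc Q$, so these boxes contribute $O(\Theta\log\log T)$ to the main term of the theorem.

Now let $\varepsilon_0\leq\varepsilon\leq\varepsilon_1$. On $\mc Q$, the function $1/\Pi$ is a combination of indicator functions of sub-boxes, with non-negative coefficients of sum $1/Q$. We apply \eqref{eq:E1} to each sub-box, with $R=1/2$ and with $T_j$ replaced by the least value of $q_j^+$ on $\mc Q$. This gives
$$N_{\mc Q}(\varepsilon)=\Vol H\sum_{\bs q\in\mc Q}\frac1{\Pi(\bs q)}+O\Big(\frac{(\log T)^{m-1}}Q\Big(\frac{\varepsilon Q}\phi\Big)^{1-1/d}\Big).$$
The integral of the error against $d\varepsilon/\varepsilon^2$ is
$$\ll(\log T)^{m-1}\phi^{-1}(\varepsilon_0Q)^{-1/d}=(\log T)^{m-1}.$$
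Finally, for every $\bs q\in\mc Q$,
\begin{align*}
\int_{\varepsilon_0}^{\varepsilon_1}\Vol H\,\frac{d\varepsilon}{\varepsilon^2}&=\frac{2^m}{m!}(\log(1/\varepsilon_0))^m+O\big((\log T)^{m-1}\big)\\
&=\frac{2^m}{m!}(\log\Pi(\bs q))^m+O\big((\log T)^{m-1}\log\log T\big).
\end{align*}
Summing over the boxes proves the theorem.\qed

\end{document}
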